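\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{figure}{section}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Detecting Weakly Simple Polygons by Alternating Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed curve is weakly simple if simple closed curves approximate it arbitrarily well in the Fr\'echet metric.  Chang, Erickson, and Xu [SODA 2015] proved that this property can be tested in $O(n\log n)$ time for a closed walk of length $n$ in a simple plane graph, and hence in $O(n^2\log n)$ time for any $n$-vertex polygon.  We give a short, self-contained proof of their theorem.  We encode the walk as two perfect matchings on a partitioned set of $2n$ points, and we refine the partition using the two matchings in turn.  The alternation makes every step valid automatically, and a single size bound gives both termination and the running time.
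\end{abstract}

\section{Introduction}

Geometric algorithms often meet polygons that touch or retrace themselves, but that become simple after an arbitrarily small perturbation.  Such polygons are called \emph{weakly simple}.  Recognizing them is harder than it looks.  For example, if three segments $xa$, $xb$, $xc$ meet only at $x$, then the polygon $(a,x,b,x,c,x)$ is weakly simple, but the polygon that makes the same tour twice is not.  The main difficulty comes from \emph{spurs}, the vertices where a polygon doubles back.

Chang, Erickson, and Xu~\cite{cex}, speeding up an algorithm of Cortese et al.~\cite{cdpp}, showed how to test a closed walk of length $n$ in a plane graph for weak simplicity in $O(n\log n)$ time.  Their algorithm repeatedly performs surgery on the graph around one segment.  Some surgeries change the answer and others make no progress, so much of their argument is about choosing the segment and measuring the progress.

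We prove the same theorem (Theorem~\ref{Th:main}) and its consequences for polygons (Corollary~\ref{C:polygons}) with an algorithm that has no such choice to make.  We describe the input so that nodes and segments are objects of the same kind, which we call black and white \emph{rooms}.  Initially every white room is a \emph{strip}, which the curve passes straight through.  One round of the algorithm deletes the U-turns in the black rooms and then cuts the black rooms into strips.  This restores the initial situation with the colors exchanged, so we repeat.  Rooms only shrink, and we can charge all the work to points that are deleted or whose room shrinks by a factor of at least~$3/2$.

Section~\ref{S:back} sets up the combinatorial problem and discusses earlier proofs, including the ideas that we take from them.  Section~\ref{S:split} treats rooms without U-turns.  Section~\ref{S:spurs} treats U-turns and gives the algorithm, and Section~\ref{S:fast} bounds its running time.  Appendix~\ref{S:topology} proves that the combinatorial problem is equivalent to the topological one, and Appendix~\ref{S:outro} has some closing remarks.

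\section{Background}
\label{S:back}

\subsection{Curves and Polygons}

A \EMPH{closed curve} is a continuous map $P\colon S^1\to\mathbb{R}^2$; injective curves are called \EMPH{simple}.  The \EMPH{Fr\'echet distance} between closed curves $P$ and $Q$ is the infimum of $\max_t |P(t)-Q(\rho(t))|$ over all orientation-preserving homeomorphisms $\rho$ of $S^1$.  We call $P$ \EMPH{weakly simple} if there are simple closed curves at arbitrarily small Fr\'echet distance from $P$.

A \EMPH{polygon} is a closed curve that visits a cyclic sequence of \EMPH{vertices} along straight \EMPH{edges} of positive length.  Vertices may coincide and edges may overlap.  Following~\cite{cex}, we call a vertex a \EMPH{spur} if its two edges overlap, and a \EMPH{fork} if it is interior to some edge.

\subsection{Planar Graphs}

We reserve the words \EMPH{node} and \EMPH{segment} for the vertices and edges of a plane graph.  The \EMPH{rotation} at a node is the counterclockwise order of its segments; rotations are the only geometric information that our algorithm uses.  Any simple plane graph can be straightened by a homeomorphism of the plane~\cite{mt}, and homeomorphisms preserve weak simplicity.  Thus we assume that segments are straight, so that a closed walk is a polygon.

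\subsection{Weak Simplicity}

A \EMPH{diagram} consists of the following data.
\begin{itemize}\itemsep0pt
\item A finite set of \EMPH{points}, partitioned into nonempty sets called \EMPH{walls}.
\item A partition of the walls into \EMPH{black rooms}, and a second partition of the walls into \EMPH{white rooms}.  The walls of each room are cyclically ordered.
\item Two perfect matchings of the points, the \EMPH{black chords} and the \EMPH{white chords}, which together form a single cycle.  Both ends of each chord lie in the same room of that chord's color.
\end{itemize}
A \EMPH{cap} is a chord with both ends on the same wall.  A \EMPH{strip} is a room that has exactly two walls and contains no cap of its own color.

Suppose we choose a linear order on each wall.  Concatenating these orders around a room gives a cyclic order on the points of that room.  Two chords of the room \EMPH{cross} if their ends alternate in this cyclic order.  A \EMPH{layout} is a choice of orders for which no room has crossing chords.  In a strip, this condition says exactly that the chords match the two walls in opposite orders.  All of these definitions are symmetric in the two colors.

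A closed walk $P$ of length $n$ in a plane graph defines a diagram $\Delta(P)$ with $2n$ points, one for each end of each edge of $P$.  Ignore the nodes and segments that $P$ does not visit.  For each node $u$ and segment $uv$, the wall $W(u,v)$ consists of the ends at $u$ of all edges that traverse $uv$.  Each node $u$ gives a black room, which lists the walls $W(u,v)$ in the order of the rotation at $u$.  Each segment $uv$ gives a white room with walls $W(u,v)$ and $W(v,u)$.  A white chord joins the two ends of each edge, and a black chord joins the two ends that meet at each vertex.  Thus every white room is a strip, and the black caps are the spurs of $P$.  Sorting the $2n$ points builds $\Delta(P)$ in $O(n\log n)$ time.

\begin{theorem}
\label{Th:layout}
A closed walk $P$ in a plane graph is weakly simple if and only if $\Delta(P)$ has a layout.
\end{theorem}

This equivalence is known in other language~\cite{minc,cex,aaet}; layouts of $\Delta(P)$ are the \emph{signatures} of Akitaya et al.~\cite{aaet}.  We give a direct proof in Appendix~\ref{S:topology}.

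\subsection{Earlier Proofs}

Minc~\cite{minc} characterized weakly simple paths using an operation now called the \emph{derivative}, which turns a walk in a graph into a walk in its line graph.  M.~Skopenkov~\cite{ms} extended this characterization to closed walks.  Their criterion inspects up to $n$ successive derivatives, so evaluating it directly can take quadratic time.  Cortese et al.~\cite{cdpp} obtained a polynomial-time algorithm from closely related local operations, called \emph{expansions}; A.~Skopenkov's survey~\cite{as} points out the connection.

Chang et al.~\cite{cex} follow the local approach.  They maintain a \emph{base} at every node, show that \emph{safe} segments can be expanded, and show that a \emph{useful} segment exists until the instance is trivial.  They justify each kind of expansion by Fr\'echet estimates, invoking a theorem of Rib\'o Mor~\cite{ribo}.  A potential function proves termination, a planarity test checks each expansion, and a heavy-path decomposition of the history of the graph bounds the running time.  Later algorithms solve harder problems with more machinery.  Akitaya, Aloupis, Erickson, and T\'oth~\cite{aaet} handle arbitrary polygons in $O(n\log n)$ time.  Akitaya, Fulek, and T\'oth~\cite{aft} replace the cycle by an arbitrary graph, again using expansions, potential functions, and heavy paths.

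We keep two ideas from this work.  First, one round of our algorithm computes Minc's derivative, so Sections~\ref{S:split} and~\ref{S:spurs} in effect reprove the reduction behind the Minc--Skopenkov criterion.  Lemmas~\ref{L:split} and~\ref{L:trim} are combinatorial counterparts of the expansion and spur-reduction lemmas in~\cite{cdpp,cex}.  Second, like Chang et al., we save time by leaving the two heaviest parts of a split untouched, a principle familiar from Hopcroft's partition refinement~\cite{hopcroft}.

Our contribution is to compute all the derivatives in place, by alternately refining one partition of a set that never gains a point.  Bases, safe and useful segments, the potential function, and the heavy-path decomposition all disappear.  A stack replaces the planarity test, and Rib\'o Mor's theorem is not needed.  No result discussed in this subsection is used in our proof.

\section{Rooms without Caps}
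\label{S:split}

We begin with the easy case, in which the order on each wall is partly forced.  Consider a black room with no black caps, and let $W_0,\dots,W_{m-1}$ be its walls in cyclic order.  For $i\ne j$, let $W_{ij}$ be the set of points on $W_i$ whose black chord ends on $W_j$.  We call the nonempty sets $W_{ij}$ \EMPH{pieces}, and we call $W_{ij}$ and $W_{ji}$ \EMPH{mates}.  Sort the pieces lexicographically by the \EMPH{key}
\[
	\bigl(i,\ (i-j)\bmod m\bigr).
\]
The room is \EMPH{crossed} if two pairs of mates alternate in this sorted list.

To \EMPH{split} a room that is not crossed, we make each piece a wall, and we replace the room by one black strip for each pair of mates.  In the white room that contains $W_i$, we replace $W_i$ by its pieces in sorted order.  No point or chord changes, and neither does any other black room.

\begin{lemma}
\label{L:split}
Consider a black room with no black caps.  If it is crossed, the diagram has no layout.  Otherwise, splitting it does not change whether the diagram has a layout.
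\end{lemma}

\begin{proof}
Suppose $p$ precedes $q$ on $W_i$ in some layout, and let $pp'$ and $qq'$ be their black chords.  Neither $p'$ nor $q'$ lies on $W_i$, and the two chords do not cross, so their ends have the cyclic order $p,q,q',p'$.  Thus the points of $W_i$ matched to $W_{i-1}$ come first, then those matched to $W_{i-2}$, and so on.  In other words, every layout lists the pieces one after another in sorted order.

Now consider any choice of orders that lists the pieces in this way.  Two chords of the room that join different pairs of mates cross if and only if those pairs alternate.  Two chords that join the same pair of mates cross in the old room if and only if they cross in the new strip.  Splitting does not change the cyclic order of points in any other room.  Both claims follow.
\end{proof}

\section{Walks with Spurs}
\label{S:spurs}

In this section and the next, we prove the main theorem of Chang et al.~\cite{cex}.

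\begin{theorem}
\label{Th:main}
There is a deterministic algorithm that decides in $O(n\log n)$ time whether a given closed walk of length $n$ in a simple plane graph is weakly simple.
\end{theorem}

\begin{corollary}
\label{C:polygons}
Weak simplicity of an $n$-vertex polygon can be decided in $O(n\log n)$ time if the polygon has no forks, and in $O(n^2\log n)$ time in general.
\end{corollary}

\begin{proof}
Without forks, two edges that meet must coincide, share only an endpoint, or cross transversely at an interior point of both.  We identify coincident vertices and edges by sorting, and we look for a transverse crossing with the $O(n\log n)$-time sweep of Shamos and Hoey~\cite{sh}.  Such a crossing survives every small perturbation.  If there is none, the polygon is a closed walk in a plane graph, and Theorem~\ref{Th:main} applies.  For a general polygon, we first subdivide each edge at the vertices in its interior, by brute force in $O(n^2\log n)$ time.  The result is the same curve, with no forks and at most $n^2$ vertices.
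\end{proof}

\subsection{Trimming}

Suppose some black chord is not a cap.  Then the white chords and black caps form disjoint paths, which we call \EMPH{zigzags}.  Each zigzag begins and ends with a white chord, and all its points lie in one white room.  To \EMPH{trim} the diagram, we replace every zigzag by a single white chord between its ends, delete its interior points, and discard any walls and rooms that become empty.  Equivalently, we remove the black caps one at a time, each time merging the two adjacent white chords.  The result is a diagram with no black caps.

\begin{lemma}
\label{L:trim}
Suppose every white room is a strip and some black chord is not a cap.  Then trimming does not change whether the diagram has a layout.
\end{lemma}

\begin{proof}
Start with a layout of the original diagram.  The points of a wall that lie between the ends of a black cap are matched to each other by black caps.  So if there is any black cap, there is one whose ends $p$ and $q$ are consecutive on their wall.  Delete $p$ and $q$, and merge their white chords $xp$ and $qy$ into $xy$.  Any other chord of that white room has $x,p,q,y$ all on the same side, so we still have a layout.  Repeating this step yields a layout of the trimmed diagram.

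Conversely, start with a layout of the trimmed diagram.  We restore the zigzags in each white room separately, without reordering the existing points; see Figure~\ref{F:trim}.  Let $L$ and $R$ be the two original walls of the room.  Draw the room as a rectangle, with the surviving points of $L$ in order down the left side and those of $R$ in order up the right side.  The chords from $L$ to $R$ do not cross, so we can draw them horizontally.  They cut the rectangle into layers, and every other chord has both ends on the same side of one layer.  Within each layer, place all points of $L$ higher than all points of $R$.

For each white chord $xy$ with both ends on one wall, put new points $x'$ and $y'$ on the other wall, at the same heights as $x$ and $y$.  Replace $xy$ by the white chords $xx'$ and $y'y$ and the black cap $x'y'$.  All white chords are now horizontal, so they do not cross.  The new caps do not cross each other, because the chords they copy did not.  They do not cross any old black chord, because our choice of heights leaves no old point between the ends of a new cap.

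Each chord of the trimmed room has now become a zigzag with one white chord if its ends are on different walls, and with two otherwise.  The original zigzag has the same number of white chords modulo~$2$, because each of those chords joins $L$ to $R$.  To lengthen a zigzag by two white chords, replace one of its horizontal chords by three adjacent ones, joined by two caps in the shape of a~Z.  Each of these caps has consecutive ends, so no crossing appears.  Once every zigzag has its original length, we have a layout of the original diagram.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.28cm]
\foreach \s in {0,5.5,11}{
  \draw[gray] (\s,0)--(\s,10) (\s+3,0)--(\s+3,10);
  \node[below] at (\s,0) {$L$};
  \node[below] at (\s+3,0) {$R$};
  \foreach \h in {6,7,8,9}{\fill (\s,\h) circle (1.6pt);}
  \foreach \h in {4,5}{\fill (\s+3,\h) circle (1.6pt);}
}
\draw (0,9) .. controls +(1.6,0) and +(1.6,0) .. (0,6);
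\draw (0,8) .. controls +(0.7,0) and +(0.7,0) .. (0,7);
\draw (3,5) .. controls +(-0.7,0) and +(-0.7,0) .. (3,4);
\draw (0,2)--(3,2);
\foreach \s in {5.5,11}{
  \foreach \h in {2,4,5,6,7,8,9}{\draw (\s,\h)--(\s+3,\h);}
  \draw[very thick] (\s+3,9) .. controls +(1,0) and +(1,0) .. (\s+3,6);
  \draw[very thick] (\s+3,8) .. controls +(0.45,0) and +(0.45,0) .. (\s+3,7);
  \draw[very thick] (\s,5) .. controls +(-0.45,0) and +(-0.45,0) .. (\s,4);
}
\draw (11,3)--(14,3) (11,1)--(14,1);
\draw[very thick] (14,3) .. controls +(0.45,0) and +(0.45,0) .. (14,2);
\draw[very thick] (11,2) .. controls +(-0.45,0) and +(-0.45,0) .. (11,1);
\foreach \s/\h in {0/2,3/2,5.5/2,8.5/2,11/3,14/1}{\fill (\s,\h) circle (1.6pt);}
\end{tikzpicture}
\caption{Undoing a trim.  Left: a trimmed white room.  Middle: stretching its caps across the room.  Right: lengthening a zigzag.  Dots are the points that survive trimming, and thick arcs are black caps.}
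\label{F:trim}
\end{figure}

\subsection{Final Diagrams}

Two kinds of diagram can be decided on sight.

\begin{lemma}
\label{L:end}
Suppose every white room is a strip.
\begin{itemize}\itemsep0pt
\item[(a)] If every black chord is a cap, then the diagram has a layout.
\item[(b)] If every black room is a strip, then the diagram has a layout if and only if every wall has exactly one point.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All points lie in one white strip.  Number its chords $1,\dots,2k$ along the cycle, and stack them in that order.  The caps on one wall join the pairs $\{1,2\},\dots,\{2k-1,2k\}$, and the caps on the other join $\{2,3\},\dots,\{2k,1\}$.  No two of them cross.

(b) The strips link the walls into a single cycle, whose length is even because the colors alternate.  In a layout, every strip reverses order.  So if we follow the chords from the first point of a wall, we return to that point after one lap, having met each wall once.  The chords form a single cycle, so there are no other points.  Conversely, if every wall has one point, then every room has only one chord.
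\end{proof}

\subsection{The Algorithm}

Starting with $\Delta(P)$, we repeat the following \EMPH{round}.
\begin{enumerate}\itemsep0pt
\item If every black chord is a cap, accept.
\item If every black room is a strip, accept if every wall has one point, and reject otherwise.
\item Trim the diagram.
\item For each black room with at least three walls, reject if it is crossed, and split it otherwise.
\item Exchange the two colors.
\end{enumerate}
Every white room is a strip at the start of every round.  Indeed, this holds for $\Delta(P)$.  After step~3 there are no black caps, so each black room either is a strip or has at least three walls.  Thus after step~4 every black room is a strip, and step~5 restores the invariant.  By Theorem~\ref{Th:layout} and Lemmas~\ref{L:split}, \ref{L:trim}, and~\ref{L:end}, any answer that the algorithm gives is correct.

\section{Fast Implementation}
\label{S:fast}

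It remains to show that the algorithm halts within $O(n\log n)$ time.

\subsection{Data Structures}

Each point stores its wall and its two partners.  Each wall stores its size, a doubly-linked list of its points, and pointers to its two rooms and its positions in them.  Each room stores a circular doubly-linked list of its walls and their number.  We also keep the total number of points, and one bit that says which color is currently black.

Each round starts with two worklists: the black caps, and the black rooms with at least three walls.  These lists tell us in constant time whether step~1 or step~2 applies; the final check of the walls takes $O(n)$ time and happens only once.  Trimming takes constant time per cap.  A listed room that no longer has three walls in step~4 has just lost a cap, which pays for skipping it.

The next pair of worklists is easy to find, because the white rooms began the round as strips.  Walls never merge, so any white cap is one of the chords just created by trimming.  Any white room with at least three walls shared a wall with a room that was just split.  Thus we can build both lists in time proportional to the number of caps removed plus the number of walls in the rooms that were split.

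\subsection{Splitting}

Consider a room in step~4 with $m\ge3$ walls.  Call its two largest walls \EMPH{heavy}, breaking ties arbitrarily, and call the points on its other walls \EMPH{light}.

\begin{lemma}
\label{L:time}
A room with $\ell$ light points can be tested for being crossed, and split, in $O(\ell)$ time.
\end{lemma}

\begin{proof}
Walls are nonempty, so $\ell\ge m-2\ge1$, and we have time to number the walls and find the heavy ones.  Remove the light points and their black partners from the lists of their walls.  If any points remain on the heavy walls, they are matched to each other and form exactly two pieces.  These two pieces keep the old wall records, so we never touch their points.

Keys are pairs of integers less than $m$.  Thus a radix sort of the at most $2\ell$ removed points, together with one entry for each of the two untouched pieces, produces all pieces in sorted order in $O(\ell)$ time.  Scan this list with a stack, popping the top piece if it is the mate of the current piece, and pushing the current piece otherwise.  The room is crossed if and only if the stack ends up nonempty.  Creating the new strips and updating the white rooms takes constant time per piece and per removed point.
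\end{proof}

\subsection{Time Analysis}

Every round that does not halt removes a cap or splits a room, and fewer than $n$ caps are ever removed.  So it suffices to count light points.

Suppose a point is light when we split a room with $s$ points.  Its wall is no larger than either heavy wall, and therefore has at most $s/3$ points.  Its new room consists of one piece of that wall and a mate of the same size, and therefore has at most $2s/3$ points.  Each point lies in two rooms, which start with at most $2n$ points, always have at least two, and never grow.  Hence each of the $2n$ points is light in at most $2\log_{3/2}n$ splits.  By Lemma~\ref{L:time}, all the splits together take $O(n\log n)$ time, and a final test that rejects takes $O(n)$ time.  This proves Theorem~\ref{Th:main}.

\appendix
\part*{Appendix}

\section{Proof of Theorem \ref{Th:layout}}
\label{S:topology}

We use one standard consequence of the Jordan curve theorem.
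\begin{itemize}
\item[$(*)$] If two disjoint paths in a closed topological disk have their endpoints on its boundary, then their endpoints do not alternate along the boundary.
\end{itemize}

We thicken the graph as in~\cite{cex}.  For a small $r>0$, let $D_u$ be the closed disk of radius $r$ around node $u$.  Let $S_{uv}$ be the closed $r^2$-neighborhood of segment $uv$, minus the interiors of $D_u$ and $D_v$.  Take $r<1$ so small that every segment is longer than $4r$, the disks are pairwise disjoint, the regions $S_{uv}$ are pairwise disjoint, and $S_{uv}$ meets no disks except $D_u$ and $D_v$.  Orient the arc $A(u,v)=D_u\cap S_{uv}$ counterclockwise around $D_u$.  Then $A(u,v)$ and $A(v,u)$ both run clockwise around $S_{uv}$.  So if we place the points of each wall $W(u,v)$ in order along $A(u,v)$, the cyclic order in each room is the order along the boundary of the corresponding region.

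\paragraph{From a layout to a curve.}
Draw the white chords of each segment $uv$ across $S_{uv}$, parallel to $uv$ and in the order given by the layout.  Then draw the black chords as straight chords of the disks.  Because no two chords of a room cross, the result is a simple polygon.  Each black chord lies within distance $r$ of its vertex, and the ends of each white chord lie within distance $r$ of the ends of its edge.  So this polygon has Fr\'echet distance at most $r$ from $P$, and $r$ can be arbitrarily small.

\paragraph{From a curve to a layout.}
Suppose $P$ is weakly simple.  Choose a simple closed curve $Q$, parametrized so that $|P(t)-Q(t)|<r^2$ for all $t$.  Let $e$ be an edge of $P$ that runs from $u$ to $v$ during the time interval $[t_0,t_1]$.  In this interval, $Q$ travels from the interior of $D_u$ to the interior of $D_v$ within $D_u\cup S_{uv}\cup D_v$.  Let $b$ be the first time in the interval when $Q$ is in $D_v$, and let $a$ be the last time before $b$ when $Q$ is in $D_u$.  The subpath $\gamma_e=Q[a,b]$ runs through $S_{uv}$ from $A(u,v)$ to $A(v,u)$.  During $[b,t_1]$, the walk $P$ is within distance $r+r^2$ of $v$, so $Q$ is within distance $3r$ of $v$ and avoids $D_u$.  Therefore
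\begin{equation}
\label{E:stay}
	Q[t_0,b]\subseteq D_u\cup S_{uv}
	\qquad\text{and}\qquad
	Q[a,t_1]\subseteq S_{uv}\cup D_v.
\end{equation}

Order each wall $W(u,v)$ by the positions of the endpoints of the paths $\gamma_e$ on $A(u,v)$.  These paths are disjoint, so by $(*)$ no white chords cross.  In other words, the paths in $S_{uv}$ meet $A(u,v)$ and $A(v,u)$ in opposite orders.

Now fix a node $u$.  The union $N_u$ of $D_u$ and all incident regions $S_{uv}$ is a closed topological disk.  For each vertex of $P$ at $u$, with incoming edge $e$ and outgoing edge $f$, take the subpath of $Q$ that begins with $\gamma_e$ and ends with $\gamma_f$.  These subpaths lie in $N_u$ by~\eqref{E:stay}, and they are disjoint because no edge has both ends at $u$.  Their endpoints lie on the far arcs $A(v,u)$, which are on the boundary of $N_u$, so by $(*)$ they do not alternate.  A counterclockwise tour of this boundary meets the far arcs in the order of the rotation at $u$, and runs along each of them backward.  By the previous paragraph, it therefore meets the paths $\gamma_e$ in the same cyclic order as a counterclockwise tour of $D_u$.  Hence no black chords cross, and our orders form a layout.
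\qed

\section{Generalizations and Open Problems}
\label{S:outro}

Sections~\ref{S:split}--\ref{S:fast} apply to any diagram whose white rooms are strips, whether or not it comes from a plane graph.  The analysis also adapts to the input.  If $P$ visits each node at most $\mu$ times, then every room of $\Delta(P)$ has at most $4\mu$ points, so once the diagram is built the algorithm takes $O(n\log(2\mu))$ time.  We do not know whether $O(n)$ time is possible for every closed walk.

Like Chang et al., we handle general polygons by subdividing at forks.  We have not reproved the $O(n\log n)$ bounds that avoid this subdivision, due to Chang et al.~\cite{cex} for polygons without spurs and to Akitaya et al.~\cite{aaet} for all polygons.  It would be interesting to find a comparably short proof of the latter result.

\end{document}
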